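\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fe{\mathfrak{e}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\BN{\mathrm{BN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Picard groups on moduli of K3 surfaces of arbitrary genus]{Bases for the Picard groups on moduli of K3 surfaces of arbitrary genus}
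\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK_g$ be the moduli space of quasi-polarized K3 surfaces of genus $g$. We prove that the Hodge class and the Noether--Lefschetz divisors of discriminant at most $\frac{19}{6}(g-1)$ form a basis of $\Pic_\QQ(\cK_g)$ when $g-1$ is an odd power of $3$. For arbitrary $g$, they become a basis after $O(g/\log g)$ changes, all at discriminants between $3(g-1)$ and $\frac{10}{3}(g-1)$. We also give a complete set of relations in every genus, and show that the Brill--Noether special divisors span $\Pic_\QQ(\cK_g)$ exactly when $g=11$ or $g\geq 13$.
\end{abstract}
\maketitle

\section{Introduction}

On the moduli space of smooth curves of genus $g\geq 3$, Harer's theorem \cite{Ha} reduces the computation of a rational divisor class to a single number. The situation is different for the moduli space $\cK_g$ of primitively quasi-polarized complex K3 surfaces $(S,L)$ with $L^2=2g-2$. Its Picard number $\rho_g$ grows with $g$, and one has to begin by finding a basis. The natural candidates are the Hodge class $\lambda$ and the \emph{Noether--Lefschetz (NL) divisors}. The NL divisor $D_{d,2n}$ is the irreducible divisor of surfaces whose Picard lattice has a primitive sublattice
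\[
\begin{array}{c|c|c} & L & \beta \\\hline L & 2g-2 & d \\\hline \beta & d & 2n\end{array}
\qquad\text{of \emph{discriminant}}\qquad \Delta=d^2-4(g-1)n>0 .
\]

Maulik and Pandharipande \cite{MP} conjectured that these divisors span $\Pic_\QQ(\cK_g)$. Greer, Li and Tian \cite{GLT} proved this for $g\leq 10$ and $g=12$ by means of Mukai models. They obtained an explicit basis for $6\leq g\leq 10$, and twelve generators with one relation for $g=12$. The conjecture was then proved for all $g$ by Bergeron, Li, Millson and Moeglin \cite{BLMM}. Together with Bruinier's formula \cite{Br2}, this gives $\rho_g\sim\frac{19}{24}g$, but it does not give a basis. Peterson \cite{Pe} computed bases for $g\leq 51$. For arbitrary $g$, the best result we know is due to Barros, He and Kiefer \cite{BHK}. They show that the $g$ NL divisors with $\Delta\leq 4(g-1)$ span, and that in the presence of $\lambda$ those with $\Delta\leq\frac72(g-1)$ suffice.

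We consider the set
\[
\cB_g=\{\lambda\}\cup\Bigl\{D_{d,2n}\ \Big|\ 1\leq d\leq g-1,\ \ 0<d^2-4(g-1)n\leq \tfrac{19}{6}(g-1)\Bigr\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $g\geq 2$.
\begin{enumerate}[\rm(i)]
\item The class $\lambda$ and the NL divisors with $\Delta\leq 3(g-1)$ are linearly independent. The class $\lambda$ and the NL divisors with $\Delta<\frac{10}{3}(g-1)$ span $\Pic_\QQ(\cK_g)$.
\item Between these two sets there is a basis of $\Pic_\QQ(\cK_g)$ which differs from $\cB_g$ in $O(g/\log g)$ elements.
\item If $g-1$ is an odd power of $3$, that is, $g=4,28,244,2188,\ldots$, then $\cB_g$ is a basis of $\Pic_\QQ(\cK_g)$.
\end{enumerate}
\end{theorem}

For instance, $\Pic_\QQ(\cK_{28})$ has the basis consisting of $\lambda$ and the divisors $D_{d,2\lfloor d^2/108\rfloor}$ with $1\leq d\leq 27$ and $d\neq 10,14,18,23$. To our knowledge, (iii) is the first explicit basis for infinitely many genera.

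\begin{remark}
We do not obtain a closed formula for a basis in every genus. The obvious guess, that $\lambda$ and the $\rho_g-1$ NL divisors of smallest discriminant always form a basis, is false for infinitely many $g$. Moreover, the constant $\frac{10}{3}=3.33\ldots$ cannot be lowered to $\frac{36}{11}=3.27\ldots$, even for large $g$. See Proposition \ref{sharp}.
\end{remark}

Most of the generators in \cite{GLT} come from Mukai's Brill--Noether (BN) theory. The pair $(S,L)$ is \emph{BN general} if $h^0(M)h^0(N)<h^0(L)$ whenever $L\cong M\otimes N$ with $M$ and $N$ nontrivial. These pairs form an open subset $\cK_g^{\BN}$, whose complement is a finite union of NL divisors \cite[\S2]{GLT}. We call them the \emph{BN special} divisors, and determine the codimension of their span in every genus.

\begin{theorem}\label{bn}
We have
\[
\dim\Pic_\QQ(\cK_g^{\BN})=
\begin{cases}
2, & g=4,6,\\
1, & g=2,3,5,7,8,9,10,12,\\
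0, & g=11 \text{ or } g\geq 13 .
\end{cases}
\]
Thus the BN special divisors span $\Pic_\QQ(\cK_g)$ if and only if $g=11$ or $g\geq 13$.
\end{theorem}

For large $g$ it follows readily from \cite{BHK} that this group is spanned by $\lambda$. The point is to decide when $\lambda$ vanishes, and this happens precisely outside the range treated in \cite{GLT}.

Finally, we describe the relations. For $0\leq d\leq g-1$ put $n_d=\lceil d^2/(4g-4)\rceil$, and let $C_d=C_{d,2n_d-2}$ be the Heegner divisor defined in \S\ref{prelim}. Let $I$ be the set of $d\in\{1,\ldots,g-1\}$ with $4g-4\nmid d^2$. For a primitive vector $v\in E_8$ with $v^2=2g-2$, let $R(v)$ be the number of roots orthogonal to $v$, and put
\[
N_d(v)=\#\{x\in E_8\mid x^2=2n_d,\ x\cdot v=d\}.
\]
Set $w_d=2$ for $d<g-1$ and $w_{g-1}=1$.

\begin{theorem}\label{pres}
For every $g\geq 2$, all linear relations among the generators $\lambda$, $C_0$ and $C_d$ $(d\in I)$ of $\Pic_\QQ(\cK_g)$ are linear combinations of the relations
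\begin{equation}\label{e8rel}
(24+R(v))\,\lambda=C_0+\sum_{d\in I}w_dN_d(v)\,C_d ,
\end{equation}
where $v$ runs over the primitive vectors of $E_8$ with $v^2=2g-2$.
\end{theorem}

The relations \eqref{e8rel} are those of \cite[Theorem 1.4]{BHK}; we add that there are no others. This comes down to a case of the basis problem for vector-valued modular forms, which is treated much more generally by Huang, Li, M\"uller and Ye \cite{HLMY}. We include a short proof of the case we need, using an idea of Williams \cite{Wi}.

The dual of the Picard group is a space of modular forms of weight $\frac{21}{2}$. Dividing by powers of the Dedekind function $\eta$ turns Theorem \ref{main} into statements about weights $\frac12$ and $1$. We explain this reduction in Section 2. In Section 3, we treat weight $\frac12$ by the Serre--Stark theorem, and weight $1$ by a trace estimate and by the Galois representations of Deligne and Serre. The three theorems are proved in Section 4.

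\section{NL divisors and modular forms}

In this section, we recall the description of the Picard group by modular forms and collect two facts about the Weil representation. From now on $m=g-1$. We write $e(x)=\exp(2\pi ix)$, $q=e(\tau)$ and $\zeta=e(z)$.

\subsection{Preliminaries}\label{prelim}
Let $\Lambda_g$ be the orthogonal complement of $L$ in the K3 lattice. Then $\cK_g$ is an arithmetic quotient of the period domain of $\Lambda_g$, and in particular it is $\QQ$-factorial. We identify $\Lambda_g^\vee/\Lambda_g$ with $\ZZ/2m$ so that the projection of a class $\beta$ has residue $\beta\cdot L$. For $\Delta=d^2-4mn>0$, the \emph{Heegner divisor} $C_{d,2n}\in\Pic_\QQ(\cK_g)$ is the class of the $\QQ$-divisor whose pullback to the period domain is $\sum u^\perp$. The sum is over all $u\in\Lambda_g^\vee$ of residue $d$ with $u^2=-\Delta/2m$.

Both $C_{d,2n}$ and $D_{d,2n}$ depend only on $\Delta$ and $\pm d \bmod 2m$, so we may take $0\leq d\leq m$. The divisor $C_{d,2n}$ is a positive multiple of $D_{d,2n}$ plus a combination of NL divisors of smaller discriminant (cf.~\cite[\S2.1]{BHK}). Hence, in statements about the span or the independence of all divisors up to a given discriminant, the two families are interchangeable.

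The Weil representation $W_m$ of $\Mp_2(\ZZ)$ on $\CC[\ZZ/2m]$ is given on the standard generators by
\[
W_m(T)\fe_d=e\Bigl(\frac{d^2}{4m}\Bigr)\fe_d,\qquad
W_m(S)\fe_d=\frac{e(-1/8)}{\sqrt{2m}}\sum_{r \bmod 2m}e\Bigl(-\frac{dr}{2m}\Bigr)\fe_r .
\]
It is unitary with finite image. We put $\theta_{m,d}(\tau,z)=\sum_{r\equiv d\,(2m)}q^{r^2/4m}\zeta^r$, so that $\Theta_m=\sum_d\theta_{m,d}(\tau,0)\fe_d$ has weight $\frac12$ and type $W_m$. Let $\varepsilon$ be the character of $\eta$, with $\varepsilon(T)=e(1/24)$. We denote by $M_k(\sigma)\supseteq S_k(\sigma)$ the spaces of holomorphic forms and cusp forms of weight $k$ and type $\sigma$. The \emph{order} of a vector-valued form is the least exponent of $q$ that occurs in any of its components.

We write $f\in M_{21/2}(W_m)$ as
\[
f=\sum_{-m<d\leq m}\ \sum_{n\in\ZZ}a_f(n,d)\,q^{d^2/4m-n}\,\fe_d .
\]
Its components are symmetric under $d\mapsto -d$. Let $M^\circ$ be the subspace of forms whose constant term is a multiple of $\fe_0$. The following theorem combines \cite{Bo,Mc,Br1,BLMM}; see \cite[\S2.2]{BHK} for this formulation.

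\begin{theorem}\label{dual}
There is an isomorphism $\Pic_\QQ(\cK_g)\otimes\CC\cong (M^\circ)^\vee$ under which $C_{d,2n}$ is the functional $f\mapsto a_f(n,d)$ and $\lambda$ is the functional $f\mapsto -a_f(0,0)$.
\end{theorem}

All our assertions about divisor classes can be checked with complex coefficients, and we do so.

\subsection{Relations}
By the theta decomposition \cite[\S5]{EZ}, a weakly holomorphic Jacobi form
\[
\phi=\sum_{n,d}b(n,d)q^n\zeta^d=\sum_{d \bmod 2m}h_d(\tau)\,\theta_{m,d}(\tau,z)
\]
of weight $-8$ and index $m$ is the same as a weakly holomorphic form $h=\sum h_d\fe_d$ of weight $-\frac{17}{2}$ and type $\overline{W}_m$.

\begin{lemma}\label{serre}
Every such $\phi$ gives a relation
\begin{equation}\label{rel}
\sum_{-m<d\leq m}\ \sum_{n<d^2/4m}b(n,d)\,C_{d,2n}=b(0,0)\,\lambda .
\end{equation}
Every linear relation among $\lambda$ and the Heegner divisors comes from a unique $\phi$.
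\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{Bo}, a symmetric principal part, constant term included, belongs to a form $h$ if and only if it pairs to zero with $M_{21/2}(W_m)$. This gives \eqref{rel}. Conversely, a relation defines a functional on $M_{21/2}(W_m)$ which vanishes on $M^\circ$. It is therefore a combination of the constant terms of the components with $d\neq 0$. Subtracting this combination gives the principal part of a form $h$. Uniqueness holds because a holomorphic form of negative weight is zero.
\end{proof}

Put $\sigma_m=W_m\otimes\varepsilon^{-19}$. This is a representation of $\SL_2(\ZZ)$, and it factors through $\SL_2(\ZZ/24m)$.

\begin{proposition}\label{dict}\leavevmode
\begin{enumerate}[\rm(a)]
\item The space of relations among $\lambda$ and the NL divisors with $\Delta\leq 3m$ is isomorphic to $M_{1/2}(\overline{W}_m\otimes\varepsilon^{18})$.
\item The annihilator in $M^\circ$ of $\lambda$ and the NL divisors with $\Delta<\frac{10}{3}m$ is isomorphic to $M_{1/2}(W_m\otimes\varepsilon^{-20})$.
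\item There is an exact sequence
\[
0\to M_1(\overline{\sigma}_m)\to\CC^{\cB_g}\to\Pic_\QQ(\cK_g)\otimes\CC\to S_1(\sigma_m)^\vee\to 0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x>0$. By Lemma \ref{serre}, the relations among $\lambda$ and the divisors with $\Delta\leq 4mx$ correspond to the forms $h$ of order $\geq -x$. By Theorem \ref{dual}, the annihilator of these classes consists of the forms $f$ of order $>x$. If we take $\Delta<4mx$ instead, it consists of the forms of order $\geq x$. Now $\eta$ has order $\frac1{24}$ and no zeros. So we obtain (a) from $h\mapsto\eta^{18}h$, (b) from $f\mapsto\eta^{-20}f$, and (c) from $h\mapsto\eta^{19}h$ and $f\mapsto\eta^{-19}f$.
\end{proof}

\subsection{The Weil representation}
The facts in this subsection are standard (cf.~\cite{Sk1}). For $s\geq 1$ there is an embedding of representations $U_s\colon W_m\to W_{ms^2}$. It sends a function $\xi$ on $\ZZ/2m$ to the function whose value at $d$ is $\xi(d/s)$ if $s\mid d$, and $0$ otherwise.

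\begin{lemma}\label{descent}
Let $p\mid 2m$ be a prime. Let $E\neq 0$ be a subrepresentation of $W_m$ whose elements are supported on multiples of $p$. Then $p^2\mid m$ and $E\subseteq U_pW_{m/p^2}$.
\end{lemma}

\begin{proof}
Since $E=W_m(S)E$, the elements of $E$ are invariant under translation by $2m/p$. Take an eigenvector of $T$ in $E$ and a point $d$ of its support. Comparing the eigenvalues at $d$ and $d+2m/p$ gives $d/p+m/p^2\in\ZZ$, so $p^2\mid m$. The support and invariance conditions together describe the image of $U_p$.
\end{proof}

For $w=(w_1,w_2)^t\in\ZZ^2$ define the Heisenberg operator
\[
H_w\fe_d=e\Bigl(\frac{2w_1d+w_1w_2}{4m}\Bigr)\fe_{d+w_2}.
\]
Up to sign it depends only on $w \bmod 2m$, and a set of representatives gives a basis of $\mathrm{End}\,\CC[\ZZ/2m]$. One checks on $S$ and $T$ that
\begin{equation}\label{heis}
W_m(\gamma)H_wW_m(\gamma)^{-1}=H_{\gamma w}.
\end{equation}
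Let $\|\gamma\|$ be the Euclidean norm of the matrix underlying $\gamma$.

\begin{lemma}\label{trace}
If the image of $\gamma$ in $\SL_2(\ZZ)$ is not $1$, then $|\tr W_m(\gamma)|\ll\sqrt{m\|\gamma\|}$. For every interval $J\subseteq\RR/\ZZ$,
\begin{equation}\label{equi}
\#\{d\in\ZZ/2m\mid d^2/4m\in J\}=2m|J|+O(m^{2/3}).
\end{equation}
The implied constants are absolute.
\end{lemma}

\begin{proof}
The trace of conjugation by $W_m(\gamma)$ is $|\tr W_m(\gamma)|^2$. By \eqref{heis}, it is at most the number of fixed points of $\gamma$ on $(\ZZ/2m)^2$. If $t$ is a nonzero entry of $\gamma-1$, there are at most $2m|t|$ of them. This proves the first claim. Apply it to the powers of $T$. The Erd\H{o}s--Tur\'an inequality then bounds the error in \eqref{equi} by $O(m/K+\sqrt{mK})$ for any $K\geq 1$, and we take $K=m^{1/3}$.
\end{proof}

\section{Modular forms of small weight}

This section is concerned with the four spaces in Proposition \ref{dict}.

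\subsection{Weight one half}
We follow Skoruppa's method \cite{Sk1,Sk2}. The first statement below belongs to the known classification of Jacobi forms of weight one with character (see \cite{Sk2,GSZ}). We prove the two together.

\begin{proposition}\label{half}
For every $m\geq 1$,
\[
{\rm(I)}\ \ M_{1/2}(\overline{W}_m\otimes\varepsilon^{18})=0,\qquad\qquad
{\rm(II)}\ \ M_{1/2}(W_m\otimes\varepsilon^{-20})=0 .
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be one of the two representations, and suppose $0\neq F\in M_{1/2}(\sigma)$. By Serre and Stark \cite{SS}, every form of weight $\frac12$ on a congruence subgroup is a linear combination of theta constants $\theta_{m',r}(\tau,0)$. Thus $F=\sum_jA_j\Theta_{m_j}$ for some matrices $A_j$. We may replace $A_j$ by the average of $\sigma(\gamma)^{-1}A_jW_{m_j}(\gamma)$ over a finite quotient of $\Mp_2(\ZZ)$. Hence there is a nonzero intertwining operator $A\colon W_{m'}\to\sigma$ for some $m'$. We show that no such operator exists.

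Choose a triple $(m,m',A)$ with $mm'$ minimal. Let $Z\subseteq\ZZ/2m\times\ZZ/2m'$ be the support of the matrix $A$. Equivariance under $T$ shows that every $(d,r)\in Z$ satisfies
\begin{equation}\label{cong}
{\rm(I)}\ \ \frac{d^2}{4m}+\frac{r^2}{4m'}\equiv\frac34,\qquad\qquad
{\rm(II)}\ \ \frac{d^2}{4m}-\frac{r^2}{4m'}\equiv\frac56 \pmod{\ZZ}
\end{equation}
in the respective cases. Apply Lemma \ref{descent} to the column space and the row space of $A$. By minimality, for every prime $p\mid 2m$ there is a point of $Z$ with $p\nmid d$, and for every prime $p\mid 2m'$ there is one with $p\nmid r$.

Let $c$ be the denominator on the right of \eqref{cong}, and let $p$ be a prime with
\[
\max\{v_p(4m),v_p(4m')\}>v_p(c).
\]
Suppose for instance that the maximum is $v_p(4m)$, and take $(d,r)\in Z$ with $p\nmid d$. Then \eqref{cong} forces $v_p(r^2/4m')=-v_p(4m)$. Hence $v_p(m)=v_p(m')$, and $Z$ has a point with $p\nmid dr$. The other case is symmetric.

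\smallskip\noindent{\bf Case I}. Here $c=4$, so $m=m'$ and $d^2+r^2\equiv 3m \pmod{4m}$ on $Z$. If $p\mid m$ is odd, a point with $p\nmid d$ shows that $p\equiv 1\pmod 4$. So either $m\equiv 1\pmod 4$, or $m\equiv 2\pmod 8$, or $4\mid m$. Accordingly, $d^2+r^2$ is $3$ modulo $4$, or $6$ modulo $8$, or $0$ modulo $4$. At a point with $d$ odd, all three are impossible.

\smallskip\noindent{\bf Case II}. Here $c=6$, so $m'/m\in\{1,3,\frac13\}$, and $Z$ has a point with $d$ and $r$ odd.

Suppose $m\neq m'$. Clearing denominators in \eqref{cong} gives $d^2+r^2\equiv 2m\pmod 4$ on $Z$. Therefore $m$ is odd, and then $d$ is odd at every point of $Z$. The image of $A$ is thus supported on odd residues. As it is stable under $S$, its elements also satisfy $\xi(d+m)=-\xi(d)$. Since $m$ is odd, the image is zero, a contradiction.

Suppose $m=m'$. Then $W_m(\gamma)AW_m(\gamma)^{-1}=\varepsilon(\gamma)^{20}A$ for all $\gamma$. Choose $w\in\ZZ^2$ with $\tr(AH_w)\neq 0$, and a conjugate $\gamma$ of $T$ which fixes $w$. By \eqref{heis}, conjugation by $W_m(\gamma)$ multiplies $\tr(AH_w)$ by $e(5/6)$. This is absurd.
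\end{proof}

\subsection{Weight one: an upper bound}
The next argument adapts the limit multiplicity method of DeGeorge and Wallach \cite{DW}, with Lemma \ref{trace} in place of a large injectivity radius.

\begin{proposition}\label{bound}
For $\sigma=\sigma_m$ or $\overline{\sigma}_m$ and $m\geq 2$, we have $\dim M_1(\sigma)\ll m/\log m$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Put $\delta=m^{-1/30}$, and let $M'\subseteq M_1(\sigma)$ consist of the forms of order $\geq\delta$. By \eqref{equi} it has codimension $O(\delta m)$, so it is enough to bound $\dim M'$.

Write $\tau=x+iy$. For $F\in M'$, the function $P(y)=\int_0^1|F(x+iy)|^2dx$ satisfies $P(y+\delta^{-1})\leq e^{-4\pi}P(y)$. Let $\Omega$ be the part of the standard fundamental domain where $y\leq 1+\delta^{-1}$. It follows that $\Omega$ carries at least half of the Petersson integral of $F$. For an orthonormal basis $\{F_j\}$ of $M'$ we get
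\begin{equation}\label{mass}
\dim M'\leq 2\int_\Omega\sum_jy\,|F_j(\tau)|^2\,\frac{dx\,dy}{y^2}.
\end{equation}

To bound the integrand, lift $F$ to $\SL_2(\RR)$ by $\Phi_F(u)=j(u,i)^{-1}F(ui)$, where $j$ is the usual automorphy factor. Then $\Phi_F(\gamma u)=\sigma(\gamma)\Phi_F(u)$ for $\gamma\in\SL_2(\ZZ)$. We normalize Haar measure so that $F\mapsto\Phi_F$ is an isometry. Put
\[
\kappa(u)=\frac{2i}{j(u,i)(ui+i)},\qquad B=\{u\mid \|u\|\leq\delta^{-1}\},\qquad \ell=\int_B|\kappa(u)|^2du .
\]
Since $|\kappa(u)|^2=4/(\|u\|^2+2)$, we have $\ell\asymp\log m$. For fixed $u_0$, the quotient $\Phi_F(u_0u)/\kappa(u)$ is a holomorphic function of $ui$. Its mean over each hyperbolic circle about $i$ is therefore $\Phi_F(u_0)$. With $\varphi=\ell^{-1}\kappa\,\mathbf 1_B$, this gives
\[
\Phi_F(u_0)=\int_{\SL_2(\RR)}\Phi_F(u_0u)\,\overline{\varphi(u)}\,du,\qquad \|\varphi\|_2^2=\ell^{-1}.
\]
So the $d$-th component of $\Phi_F(u_0)$ is the inner product, on $\SL_2(\ZZ)\backslash\SL_2(\RR)$, of $\Phi_F$ with
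\[
K_d(u)=\sum_{\gamma\in\SL_2(\ZZ)}\varphi(u_0^{-1}\gamma u)\,\sigma(\gamma)^{-1}\fe_d .
\]
Bessel's inequality, unfolding and the Cauchy--Schwarz inequality now give
\begin{align*}
\sum_j|\Phi_{F_j}(u_0)|^2\leq\sum_d\|K_d\|^2
&=\sum_\gamma\tr\sigma(\gamma^{-1})\int_{\SL_2(\RR)}\varphi(u_0^{-1}\gamma u)\,\overline{\varphi(u_0^{-1}u)}\,du\\
&\leq\ell^{-1}\sum_{\gamma\in u_0BB^{-1}u_0^{-1}}|\tr\sigma(\gamma)| .
\end{align*}

If $u_0i\in\Omega$, then $\|u_0\|^2\ll\delta^{-1}$. The matrices in the last sum then have $\|\gamma\|\ll\delta^{-3}=m^{1/10}$, so there are $O(m^{2/5})$ of them. The identity contributes $2m$. Each of the others contributes $O(m^{11/20})$ by Lemma \ref{trace}. Hence $\sum_jy|F_j|^2\ll m/\log m$ on $\Omega$, and \eqref{mass} finishes the proof.
\end{proof}

\subsection{Weight one: vanishing}
When $m$ is an odd power of $3$, we show that a form of weight one would produce a number field that does not exist. We refer to \cite{BH} for the local theory of $\GL_2$.

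Let $\pi_p$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\QQ_p)$, and let $\psi_p$ be a character of $\QQ_p$ with kernel $\ZZ_p$. We realize $\pi_p$ in its Kirillov model. This is a space of functions on $\QQ_p^\times$ with
\[
\pi_p\begin{pmatrix}a&b\\0&1\end{pmatrix}\xi(y)=\psi_p(by)\,\xi(ay).
\]
A quadratic character $\omega$ of $\QQ_p^\times$ is a \emph{self-twist} of $\pi_p$ if $\pi_p\otimes(\omega\circ\det)\cong\pi_p$. The following lemma is a form of the familiar link between self-twists and restriction to $\SL_2$ (cf.~\cite{LL}).

\begin{lemma}\label{kir}
Let $\Sigma\subseteq\QQ_p\smallsetminus\ZZ_p$. Suppose that $\pi_p$ contains a nonzero $\SL_2(\ZZ_p)$-stable space $E$ of functions supported on $\Sigma$. Then $\pi_p$ is supercuspidal, and every quadratic character which is constant on $\Sigma$ is a self-twist of $\pi_p$.
\end{lemma}

\begin{proof}
Let $N$ be the group of upper unipotent matrices in $\SL_2(\ZZ_p)$. An $N$-invariant function is supported on $\ZZ_p$. So $E$ has no nonzero $N$-invariant vector, and hence no nonzero $N$-invariant functional. If $\pi_p$ were not supercuspidal, it would embed in a principal series. By the Iwasawa decomposition, evaluation at the identity would then be such a functional.

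Let $E'$ be the $\SL_2(\QQ_p)$-span of $E$. Again by the Iwasawa decomposition, $E'$ is spanned by the translates of $E$ under upper triangular matrices of determinant one. So its elements are supported on $\Sigma\cdot\QQ_p^{\times 2}$. The translates of $E'$ by the matrices $\mathrm{diag}(a,1)$ are $\SL_2(\QQ_p)$-stable, and they span $\pi_p$ by irreducibility. If $\omega$ is constant on $\Sigma$, multiplication by $\omega$ is a scalar on each of them. It therefore preserves $\pi_p$ and commutes with $\SL_2(\QQ_p)$. It commutes with $\mathrm{diag}(a,1)$ up to the factor $\omega(a)$, so it is an isomorphism between $\pi_p$ and its twist by $\omega$.
\end{proof}

\begin{proposition}\label{vanish}
If $m=3^k$ with $k$ odd, then $M_1(\sigma_m)=M_1(\overline{\sigma}_m)=0$.
\end{proposition}

\begin{proof}
The eigenvalues of $\sigma_m(T)$ are the numbers $e(x_d)$, where $x_d=\frac{d^2}{4m}+\frac5{24}$. We have
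\begin{equation}\label{expo}
x_d\in\{\tfrac58,\tfrac78\}+\ZZ_2,\qquad\qquad v_3(x_d)\ \text{is odd and negative}.
\end{equation}
The first claim holds because $m\equiv 3\pmod 4$. For the second, note that $\frac5{24}\equiv\frac13 \pmod{\ZZ_3}$. The valuation $v_3(d^2/4m)$ is odd for $d\neq 0$, and when it equals $-1$ we have $x_d\equiv\frac23\pmod{\ZZ_3}$.

Suppose that one of the two spaces contains a nonzero form. No $x_d$ is an integer, so its components are cusp forms of weight one on $\Gamma(24m)$. Pass to adelic forms and project to an irreducible constituent. We obtain a cuspidal automorphic representation $\pi$ of weight one, unramified outside $\{2,3\}$, such that the restriction of $\pi_2\otimes\pi_3$ to $\SL_2(\ZZ_2)\times\SL_2(\ZZ_3)$ contains an irreducible constituent $E_2\otimes E_3$ of $\sigma_m$ or $\overline{\sigma}_m$. Take for $\psi_p$ the standard character or its inverse, as appropriate. Then the upper unipotent matrices act on $E_p$ through characters $b\mapsto\psi_p(bx_d)$. So the functions in $E_p$ are supported on $\bigcup_d(x_d+\ZZ_p)$, and Lemma \ref{kir} applies for $p=2,3$.

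By Deligne and Serre \cite{DS}, $\pi$ corresponds to an odd two-dimensional Artin representation $V$ of $\mathrm{Gal}(\overline{\QQ}/\QQ)$, unramified at the primes $p\geq 5$. Its restriction $V_p$ to a decomposition group is the Langlands parameter of $\pi_p$. Thus $V_2$ and $V_3$ are irreducible, and they have the same self-twists as $\pi_2$ and $\pi_3$. Let $G\subset\mathrm{PGL}_2(\CC)$ be the projective image of $V$, and let $G_p$ be that of $V_p$.

By \eqref{expo}, the unramified quadratic character $\omega_{\rm ur}$ is a self-twist at both primes. Hence $V_p=\Ind\chi$ for a character $\chi$ of the unramified quadratic extension $\QQ_p(\sqrt D)$. Put $\nu_p=\chi/\chi^c$, where $c$ is the conjugation. Then $G_p$ is dihedral of order twice the order of $\nu_p$. Viewing $\det V_p$ as a character of $\QQ_p^\times$, we have
\begin{equation}\label{ad}
\Ad^0V_p=\omega_{\rm ur}\oplus\Ind\nu_p,\qquad(\det V_p)(-1)=\chi(-1)=\nu_p(\sqrt D).
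\end{equation}

\smallskip\noindent{\bf The prime $2$}. Since $5\cdot7\equiv 3\pmod 8$, every quadratic character with $\omega(3)=1$ is a self-twist. The nontrivial ones are the characters $\omega_{-3},\omega_{-2},\omega_6$ of $\QQ_2(\sqrt{-3})$, $\QQ_2(\sqrt{-2})$ and $\QQ_2(\sqrt6)$. So $\Ad^0V_2$ is their sum, and $G_2\cong(\ZZ/2)^2$ cuts out the field $\QQ_2(\sqrt{-3},\sqrt{-2})$. Taking $D=-3$ in \eqref{ad}, we find $\nu_2=\omega_{-2}\circ\mathrm{Norm}$ and $(\det V_2)(-1)=\omega_{-2}(3)=1$.

\smallskip\noindent{\bf The prime $3$}. As $V$ is odd, global reciprocity now gives $(\det V_3)(-1)=-1$. Taking $D=-1$ in \eqref{ad}, we find $\nu_3(\sqrt{-1})=-1$. But $\sqrt{-1}$ is a square in $\QQ_3(\sqrt{-1})$, so the order of $\nu_3$ is divisible by $4$. Thus $G_3$ contains an element of order $4$. Moreover $\Ind\nu_3$ is irreducible, so $\omega_{\rm ur}$ is the only nontrivial self-twist of $V_3$.

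\smallskip
The finite group $G$ is not cyclic and has an element of order $4$. It is therefore dihedral or isomorphic to $\mathfrak S_4$. Any quadratic field $K$ cut out by a quotient of $G$ is unramified at the primes $p\geq5$ and embeds in $\QQ_2(\sqrt{-3},\sqrt{-2})$. Since $-1,2,3$ are independent modulo squares in $\QQ_2^\times$, the field $K$ is one of
\[
\QQ(\sqrt{-3}),\qquad\QQ(\sqrt{-2}),\qquad\QQ(\sqrt6).
\]

If $G$ is dihedral, then $V$ is induced from such a field $K$. The prime $3$ does not split in $K$ because $V_3$ is irreducible. It does not ramify because $V_3$ has no ramified self-twist. But $3$ is inert in none of the three fields.

If $G\cong\mathfrak S_4$, then $G_3$ has order $8$, and $G_2$ has order $4$. The quotient $\mathfrak S_3$ of $G$ therefore cuts out an everywhere unramified cyclic cubic extension of such a field $K$. But the three fields have class number one. Both cases are impossible.
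\end{proof}

\section{Proof of the main theorems}

\subsection{Bases}
\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{dict}(a),(b) and Proposition \ref{half}. Part (iii) follows from Proposition \ref{dict}(c) and Proposition \ref{vanish}.

For (ii), start with $\lambda$ and run through the NL divisors in order of increasing discriminant, keeping each one that is not in the span of its predecessors. The result is a basis, and by (i) it lies between the two given sets. By Proposition \ref{dict}(c), it omits $\dim M_1(\overline{\sigma}_m)$ elements of $\cB_g$ and contains $\dim S_1(\sigma_m)$ elements outside $\cB_g$. Both numbers are $O(g/\log g)$ by Proposition \ref{bound}.
\end{proof}

\subsection{The relations from $E_8$}
For a primitive $v\in E_8$ with $v^2=2m$, the series
\[
\vartheta_v(\tau,z)=\sum_{x\in E_8}q^{x^2/2}\zeta^{x\cdot v}
\]
is a holomorphic Jacobi form of weight $4$ and index $m$. We identify such forms with elements of $M_{7/2}(\overline{W}_m)$. Since $v$ is primitive, $\vartheta_v$ has constant term $\fe_0$.

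\begin{lemma}\label{theta}
The series $\vartheta_v$ span the space of forms in $M_{7/2}(\overline{W}_m)$ whose constant term is a multiple of $\fe_0$.
\end{lemma}

\begin{proof}
Let $Q$ be a positive definite even lattice of rank $1$ or $2$, with a primitive vector $v$ of square $2m$. Put
\[
\vartheta_Q=\sum_{x\in Q}q^{x^2/2}\zeta^{x\cdot v},\qquad
\mathcal E_Q=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\ZZ)}\vartheta_Q|_{4,m}\gamma ,
\]
where $\Gamma_\infty$ is the stabilizer of the cusp. By \cite{Ni}, $Q$ embeds primitively in $E_8$. Its complement $Q^\perp$ has rank at least $6$. The Siegel--Weil formula (see \cite[\S2]{HLMY}) expresses the vector-valued Eisenstein series attached to $Q^\perp$ and $\fe_0$ as an average of theta series. The average is over the lattices in the genus of $Q^\perp$ and the identifications of their discriminant forms. Pair this identity with the vector-valued theta series of $Q$. The Eisenstein series gives $\mathcal E_Q$. Each term of the average gives the theta series of an even unimodular lattice of rank $8$ containing $Q$ primitively. Hence $\mathcal E_Q$ lies in the span of the series $\vartheta_v$.

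For $Q=\ZZ v$ we obtain the Eisenstein series, which has constant term $\fe_0$ and is orthogonal to the cusp forms. So it remains to show that a cusp form $h=\sum c(N,d)q^N\fe_d$ orthogonal to all $\vartheta_v$ is zero.

Let $N=n-d^2/4m>0$, and let $Q$ have Gram matrix $\left(\begin{smallmatrix}2m&d\\d&2n\end{smallmatrix}\right)$. Completing the square gives $\vartheta_Q=\sum_{t\in\ZZ}q^{Nt^2}\theta_{m,td}$. Thus $\mathcal E_Q$ is a Poincar\'e square series in the sense of \cite{Wi}, and we argue as there. Unfolding the equation $\langle h,\mathcal E_Q\rangle=0$ yields
\[
s(N,d):=\sum_{t\geq1}t^{-5}c(Nt^2,td)=0 .
\]
The unfolding is justified because $y^{7/4}|h|$ is bounded, $h$ decays rapidly at the cusp, and $\sum_t|q|^{Nt^2}\ll_N 1+y^{-1/2}$. Termwise integration is justified by Hecke's bound $c(N,d)=O(N^{7/4})$. The same bound allows M\"obius inversion, so $c(N,d)=\sum_{t\geq 1}\mu(t)t^{-5}s(Nt^2,td)=0$.
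\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
The $C_d$ with $d\in I$ are the Heegner divisors with $\Delta<4m$, so the given classes generate by Theorem \ref{main}(i). The form $\vartheta_v/\eta^{24}$ has weight $-8$, and $\eta^{-24}=q^{-1}+24+O(q)$. Its relation \eqref{rel} is \eqref{e8rel}.

Conversely, by Lemma \ref{serre} a relation among the generators comes from a form $h$ of order $\geq-1$ whose coefficient of $q^{-1}$ is a multiple of $\fe_0$. By Lemma \ref{theta}, $\eta^{24}h$ is a linear combination of the series $\vartheta_v$.
\end{proof}

\begin{remark}\label{twelve}
Let $g=12$. In the usual coordinates on $E_8$, take
\[
v=(\tfrac12,\ldots,\tfrac12,\tfrac92),\qquad v'=(0,0,0,0,1,1,2,4).
\]
Then $R(v)=R(v')=42$. The numbers $N_1,\ldots,N_6$ are $28,35,21,8,7,0$ for $v$, and $34,26,20,16,2,1$ for $v'$. So the difference of the two relations \eqref{e8rel} is a nontrivial relation among $C_1,\ldots,C_{11}$ alone. This is Peterson's relation recorded in \cite{GLT}; its coefficients $8,-5,1$ at $D_{4,0},D_{5,0},D_{6,0}$ can be read off from the last three entries.
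\end{remark}

\subsection{The BN general locus}
Call a pair $(n,d)$ with $n\geq 0$ and $0\leq d\leq m$ \emph{special} if
\begin{equation}\label{special}
d^2>4mn\qquad\text{and}\qquad (n+2)(m-d+n+2)\geq m+2 .
\end{equation}
Call it \emph{free} if the second inequality fails. Let $(n,d)$ be special, and let $\beta$ be a class with $\beta^2=2n$ and $\beta\cdot L=d$. Riemann--Roch gives $h^0(\beta)\geq n+2$ and $h^0(L-\beta)\geq m-d+n+2$, while $h^0(L)=m+2$. So the support of $C_{d,2n}$ is disjoint from $\cK_g^{\BN}$. By the description of the non-BN general locus in \cite[\S2]{GLT}, the BN special divisors are exactly the $D_{d,2n}$ with $(n,d)$ special. The group $\Pic_\QQ(\cK_g^{\BN})$ is the quotient of $\Pic_\QQ(\cK_g)$ by their span.

We use the weak Jacobi forms $\phi_{-2,1}$ and $\phi_{0,1}$ of \cite[\S9]{EZ} and $\phi_{0,4}$ of \cite{Gr}; the subscripts are the weight and the index. With $Y=\zeta-2+\zeta^{-1}$, we have
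\begin{align*}
\phi_{-2,1}&=Y+O(q),\qquad\qquad \phi_{0,1}=Y+12+O(q),\\
\phi_{0,4}&=(\zeta+1+\zeta^{-1})\bigl(1+(\zeta+\zeta^{-1}-\zeta^3-\zeta^{-3})q+O(q^2)\bigr).
\end{align*}
The coefficients of $q$ in the first two forms have degree $2$ in $Y$. The last form is the quotient $\vartheta(\tau,3z)/\vartheta(\tau,z)$ of odd Jacobi theta functions.

\begin{lemma}\label{weak}
Let $n\geq 0$. Suppose that $6n+5\leq d\leq m$, or that $d=m=6n+4$. Then there is a weak Jacobi form $P(Y)q^n+O(q^{n+1})$ of weight $-8$ and index $m$ with $\deg P=d$. If $d\geq 6n+6$, we can take $P=Y^d$.
\end{lemma}

\begin{proof}
Put $j_0=6n+4$. Let $\mathsf E_k=1+O(q)$ be the Eisenstein series of weight $k$, with $\mathsf E_0=1$. For $j=j_0$ and for $j_0+2\leq j\leq m$, the form
\[
\eta^{24n}\,\mathsf E_{2(j-j_0)}\,\phi_{-2,1}^{\,j}\,\phi_{0,1}^{\,m-j}=Y^j(Y+12)^{m-j}q^n+O(q^{n+1})
\]
has weight $-8$ and index $m$. The leading coefficients with $j\geq j_0+2$ span the polynomials of degree $\leq m$ divisible by $Y^{j_0+2}$. Modulo these, the one with $j=j_0$ is a nonzero multiple of $Y^{j_0}(12+(m-j_0)Y)$. This has degree $j_0+1$ if $m>j_0$, and degree $j_0$ if $m=j_0$.
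\end{proof}

\begin{proof}[Proof of Theorem \ref{bn}]
We separate two cases.

\smallskip\noindent{\bf Case 1}: $m=10$ or $m\geq12$. Let $f\in M^\circ$ be a form whose coefficients $a=a_f$ vanish at all special pairs. We must show that $f=0$. It suffices to prove that $a$ vanishes at $(0,0)$ and at all free pairs. Indeed, every other non-special pair has $d^2\leq 4mn$, and there $a$ vanishes by the definition of $M^\circ$. So $f$ would have order $\geq 1$, and $f/\eta^{24}$ would be holomorphic of negative weight.

Let $(n,d)$ be free with $n\geq1$, and put $t=m-d$. Freeness means that
\[
d\geq(n+1)t+(n+2)^2-1 .
\]
Hence $d\geq 6n+5$ unless $(n+1)t+n^2-2n-1\leq0$. This leaves the exceptions
\[
(m,n,d)=(8,1,8),\ (9,1,9),\ (10,1,10),\ (11,1,10),\ (15,2,15),\ (16,2,16).
\]
Those with $m=8,9,11$ are outside the present case, and those with $m=10,16$ have $d=m=6n+4$. So Lemma \ref{weak} applies to every free pair with $n\geq1$, except for $(2,15)$ when $m=15$.

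We treat that pair first. For $m=15$, the free pairs with $n\geq 1$ are $(2,15)$ and the pairs $(1,d)$ with $d\geq13$. Consider the form
\[
\eta^{24}\,\phi_{-2,1}^{10}\,\phi_{0,1}\,\phi_{0,4}
\]
of weight $-8$ and index $15$. It has no $q^0$-term, its coefficient of $q$ has degree $12$ in $Y$, and its coefficient of $q^2\zeta^{15}$ is $-1$. Evaluating the relation \eqref{rel} on $f$ gives $a(2,15)=0$.

Now we use descending induction on $n\geq 1$ and, for fixed $n$, ascending induction on $d$. Let $(n,d)$ be one of the remaining free pairs, and evaluate on $f$ the relation \eqref{rel} of the form in Lemma \ref{weak}. The result is a nonzero multiple of $a(n,d)$, plus terms $a(n',d')$ with $n'>n$, or with $n'=n$ and $|d'|<d$. These terms vanish by induction, so $a(n,d)=0$.

It remains to treat $n=0$. Since $m\geq 10$, the pairs $(0,1),\ldots,(0,6)$ are special. The form with leading coefficient $Y^6$ therefore gives $\binom{12}{6}a(0,0)=0$. The forms with leading coefficients $Y^7,\ldots,Y^m$ then give $a(0,d)=0$ for all $d\leq m$. Hence $f=0$.

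\smallskip\noindent{\bf Case 2}: $g\leq10$ or $g=12$. The Picard numbers \cite{Br2,BLMM} and the numbers $s_g$ of solutions of \eqref{special} are as follows.
\[
\begin{array}{c||c|c|c|c|c|c|c|c|c|c}
g&2&3&4&5&6&7&8&9&10&12\\\hline
\rho_g&2&3&4&4&6&7&7&8&9&11\\\hline
s_g&1&2&2&3&4&6&6&7&8&11
\end{array}
\]
For $g\leq10$, the difference $\rho_g-s_g$ is the required lower bound. For $g=12$, the BN special divisors are the eleven NL divisors with $\Delta<44$. They are dependent by Remark \ref{twelve}, so the quotient is nonzero.

For the upper bound, one checks from \eqref{special} that in these genera every NL divisor with $\Delta<\frac{10}{3}m$ is BN special, except for $D_{3,0}$ when $g=4$ and $D_{4,0}$ when $g=6$. By Theorem \ref{main}(i), the quotient is spanned by $\lambda$ and this one divisor in those two genera, and by $\lambda$ in the others.
\end{proof}

\subsection{Further discussion}

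\subsubsection{Divisors of smallest discriminant}
Each basis found in \cite{GLT} consists of $D_{0,-2}$ and the $\rho_g-1$ NL divisors of smallest discriminant. The bases of Theorem \ref{main}(iii) have the same shape, with $\lambda$ as the additional class. This shape is not available in every genus.

\begin{proposition}\label{sharp}
Let $g-1=11s^2$. Then $\lambda$ and the NL divisors with $\Delta<\frac{36}{11}(g-1)$ do not span $\Pic_\QQ(\cK_g)$. For $s$ large, $\lambda$ and the first $\rho_g-1$ NL divisors are not a basis, in any ordering by discriminant.
\end{proposition}

\begin{proof}
For $m=11$ we have $\dim M^\circ=11$, and there are nine NL divisors with $\Delta<36$. Their discriminants are $1,4,5,9,12,16,20,25,33$. So there is a nonzero $f\in M^\circ$ of order $\geq\frac{36}{44}=\frac9{11}$. The form $U_sf$ has type $W_{11s^2}$ and the same order, which proves the first claim.

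By \eqref{equi}, there are $\frac9{11}m+o(m)$ NL divisors with $\Delta<\frac{36}{11}m$. On the other hand $\rho_g=\frac{19}{24}m+o(m)$. Since $\frac9{11}>\frac{19}{24}$, the second claim follows from the first.
\end{proof}

Proposition \ref{dict}(c) identifies the obstruction exactly: $\cB_g$ is a basis if and only if $M_1(\overline{\sigma}_m)$ and $S_1(\sigma_m)$ vanish. We leave open the following question.

\begin{question}
Can the divisors to be removed from $\cB_g$, and those to be added, be described for every $g$ in terms of the Artin representations occurring in these two spaces?
\end{question}

\subsubsection{Complete curves}
The class $\lambda$ is ample on $\cK_g$, so an open subset on which it is torsion is quasi-affine. Theorem \ref{bn} therefore has the following consequence.

\begin{corollary}
For $g=11$ and $g\geq13$, the variety $\cK_g^{\BN}$ is quasi-affine. In particular, every complete curve in $\cK_g$ contains a K3 surface which is not BN general.
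\end{corollary}

These are exactly the genera which do not occur in the classification of prime Fano threefolds of index one \cite{IP}.

\end{document}
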